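\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of Fourier restriction to $C^N$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Jesurum's Fourier restriction theorem for arbitrary compact $C^N$ curves in $\R^d$, $N>d$. The proof also enlarges the range of exponents: the loss $\sum_{j=1}^d \frac{1}{N-j}$ caused by finite smoothness is replaced by $\frac{1}{N-d}$.
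\end{abstract}

\maketitle

\section{Introduction}

Fourier restriction estimates for a curve in $\R^d$ deteriorate where its first $d$ derivatives come close to being linearly dependent. The usual remedy is to equip the curve with a measure that is small at such points.

\begin{definition}
For a $C^d$ curve $\zeta$ in $\R^d$, put $L_\zeta=\det[\zeta',\dots,\zeta^{(d)}]$. The \textbf{torsion} of the curve $\gamma$ under study is $\tau=|L_\gamma|$. For $\epsilon\ge0$ we write
\[
w_\epsilon=\tau^{\frac1D+\epsilon},\qquad\text{where } D=\frac{d^2+d}{2}.
\]
\end{definition}

Thus $w_0(t)\dd t$ is affine arclength, and $\epsilon$ measures additional damping. Jesurum~\cite{Jesurum} proved restriction estimates with these weights for every curve of class $C^N=C^{\lfloor N\rfloor,N-\lfloor N\rfloor}$, $N>d$, no matter how its torsion vanishes. We give a simpler proof, which yields the following stronger statement.

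\begin{theorem}\label{main}
Let $d\ge2$, let $N>d$ be real, let $\epsilon\ge0$, and let $\gamma\in C^N(I;\R^d)$, where $I$ is a compact interval. Suppose that
\begin{equation}\label{range}
1<p<\frac{d^2+d+2}{d^2+d},\qquad 1\le q\le\frac{p'}{D},\qquad\text{and}\qquad q<\frac{\frac1D+\epsilon}{1+\frac{D}{N-d}}\,p',
\end{equation}
or that $p=1$ and $1\le q\le\infty$. Then for all $f\in L^p(\R^d)$,
\[
\|\hat f\circ\gamma\|_{L^q(I;\,w_\epsilon\mathrm{d}t)}\le C\|f\|_{L^p(\R^d)}.
\]
The constant depends only on $d,N,p,q,\epsilon,|I|$, and an upper bound for $\|\gamma\|_{C^N}$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of~\cite{Jesurum}. With $\Sigma=\sum_{j=1}^d\frac1{N-j}$, that theorem has the same range of $p$ and assumes
\[
1\le q\le \frac{p'}D\quad\text{if }\epsilon>\Sigma,\qquad\qquad
1\le q<\frac{\frac1D+\epsilon}{1+D\Sigma}\,p'\quad\text{if }0\le\epsilon\le\Sigma.
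\]
The last fraction exceeds $\frac1D$ exactly when $\epsilon>\Sigma$. So for $p>1$ these conditions are \eqref{range} with $\frac1{N-d}$ replaced by the larger number $\Sigma$. In particular, we reach the scaling line $q=p'/D$ as soon as $\epsilon>\frac1{N-d}$. We do not claim that this threshold is optimal.
\end{remark}

Our proof reduces the problem to one class of curves, modelled on a short arc of the moment curve $(t,t^2/2!,\dots,t^d/d!)$ near $t=0$.

\begin{definition}
A curve $\zeta\in C^d(U;\R^d)$ on a compact interval $U$ is \textbf{standard} if
\begin{equation}\label{standard}
|\zeta_i^{(j)}(t)-\delta_{ij}|\le\frac1{2d}\qquad\text{for all } t\in U\text{ and } 1\le i,j\le d.
\end{equation}
\end{definition}

Condition \eqref{standard} is convex, so an average of translates of a standard curve is again standard. This leads quickly to a uniform restriction estimate for the class. The next theorem says that few standard pieces are needed to cover the part of $\gamma$ where the torsion has a given size.

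\begin{theorem}\label{decomposition}
Let $\gamma$ be as in Theorem~\ref{main} and let $0<\lambda\le\max_I\tau$. The set
\[
E_\lambda=\{t\in I:\lambda<\tau(t)\le2\lambda\}
\]
can be covered by at most $C\lambda^{-1/(N-d)}$ compact intervals $J\subseteq I$ with the following property. For each $J$ there are $a\in J\cap E_\lambda$ and $\ell>0$ such that the curve
\begin{equation}\label{rescale}
\zeta(u)=T^{-1}\gamma(a+\ell u),\qquad T=[\ell\gamma'(a),\ell^2\gamma''(a),\dots,\ell^d\gamma^{(d)}(a)],
\end{equation}
is standard on $(J-a)/\ell$. Here $C$ depends only on $d,N,|I|$, and an upper bound for $\|\gamma\|_{C^N}$.
\end{theorem}

\subsection*{History}
The weights $w_\epsilon$ go back to Sj\"olin~\cite{Sjolin}, who treated smooth plane curves. In higher dimensions, after work of Prestini~\cite{Prestini} and Christ~\cite{Christ}, Drury~\cite{Drury} obtained the full range of exponents for curves with nonvanishing torsion. His method improves the exponent step by step, applying the estimate already proved to averages of translates of the curve, called offspring curves. Bak, Oberlin, and Seeger~\cite{BOS} replaced this iteration by a self-improving inequality for a best constant, and so reached the endpoint for $d\ge3$. Recently Cuenin, Denson, and Hickman~\cite{CDH} gave a different proof of the $L^2$ estimate for smooth nondegenerate curves.

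Estimates with affine arclength were obtained for monomial curves in~\cite{DM,BOS}, and for polynomial curves by Dendrinos and Wright~\cite{DW} and, in the full range, by Stovall~\cite{Stovall}. Chen, Fan, and Wang~\cite{CFW} treated the curves $(t,\dots,t^{d-1},\phi(t))$ with $\phi\in C^N$ by summing over dyadic values of the torsion. For those curves they already have the threshold $\epsilon>\frac1{N-d}$ on the scaling line.

For general curves, Jesurum~\cite{Jesurum} selects a chain of $d$ minors of the matrix $[\gamma',\dots,\gamma^{(d)}]$ and makes each of them roughly constant, using a variation lemma from~\cite{CFW}. The $j$th minor costs $\frac1{N-j}$. A second decomposition, based on Taylor approximation and a lemma from~\cite{Stovall}, controls the minors of the offspring curves. The iterated integrals of~\cite{DW} then give the Jacobian bound needed for Drury's iteration.

Here we decompose according to the torsion alone, which accounts for the better exponent. We need no chain of minors, variation lemma, second decomposition, or iterated integrals. Drury's iteration and its mixed-norm interpolation are replaced by the single inequality \eqref{bootstrap}.

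\subsection*{Outline of proof}
Section~\ref{sec:proof} proves the restriction estimate for standard curves and deduces Theorem~\ref{main}, taking Theorem~\ref{decomposition} and two lemmas for granted. The estimate is a uniform form of Drury's theorem. Our proof of it is a pared-down version of the argument in \cite[\S3]{BOS}, which follows Bak and Lee~\cite{BakLee} in splitting according to the size of the Vandermonde determinant. The final summation is as in~\cite{CFW,Jesurum}.

Section~\ref{sec:decomposition} proves Theorem~\ref{decomposition}. The use of Taylor polynomials comes from~\cite{Jesurum}, and the affine normalization of polynomial curves comes from~\cite{Stovall}. The main point is that on intervals of length at most $\lambda^{1/(N-d)}$, the normalization also controls the Taylor remainder, so it can be applied to $\gamma$ itself.

Section~\ref{sec:geometric} proves the two lemmas. The only result that we quote, beyond basic analysis and linear algebra, is the Marcinkiewicz interpolation theorem.

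\subsection*{Notation}
We take $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$. Restriction estimates are proved for $f\in L^1\cap L^p$ and extend to $L^p$ by density. The coordinate vectors are $e_1,\dots,e_d$, and
\[
v(t_1,\dots,t_k)=\prod_{1\le i<j\le k}(t_j-t_i).
\]
A constant such as $C_{d,p}$ depends only on the parameters displayed. Other constants $C$ may depend on the parameters listed in the theorem being proved. Both kinds may change between occurrences.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We use the following two facts, whose proofs are in Section~\ref{sec:geometric}. The second is due to Drury and Marshall \cite[Lemma~1]{DM}.

\begin{lemma}\label{geometric}
If $\zeta\colon U\to\R^d$ is standard, then $\Phi(t)=\zeta(t_1)+\dots+\zeta(t_d)$ is injective on $\{t\in U^d:t_1<\dots<t_d\}$, and its Jacobian there is at least $C_d^{-1}v(t)$.
\end{lemma}

\begin{lemma}\label{sublevel}
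Give $H=\{h\in\R^d:0=h_1<h_2<\dots<h_d\}$ the measure $\mathrm{d}h=\mathrm{d}h_2\cdots\mathrm{d}h_d$, and let $W(h)=v(h)^{2/d}$. There is $0<c_d<\infty$ such that $|\{h\in H:W(h)\le\sigma\}|=c_d\sigma$ for all $\sigma>0$.
\end{lemma}

The condition $1<p<\frac{d^2+d+2}{d^2+d}$ is equivalent to $D+1<p'<\infty$.

\begin{proposition}\label{drury}
If $D+1<p'<\infty$ and $q=p'/D$, then every standard curve $\zeta\colon U\to\R^d$ satisfies
\[
\|\hat f\circ\zeta\|_{L^q(U)}\le C_{d,p}\|f\|_{L^p(\R^d)}.
\]
\end{proposition}

\begin{proof}
We prove the dual $L^{q'}\to L^{p'}$ bound for
\[
\E_\zeta g(x)=\int_Ue^{ix\cdot\zeta(t)}g(t)\dd t .
\]
Choose $0<b<1$ so small that $r=D+1+(d-1)b$ is less than $p'$. Fix $m,\omega>0$ and define
\[
A=\sup\frac1{\omega}\int_\Omega|\E_\zeta g(x)|\dd x .
\]
The supremum is over all standard curves $\zeta$, all functions $g$ that vanish outside the domain of $\zeta$ and satisfy $|g|\le1$ and $\|g\|_1\le m$, and all sets $\Omega\subset\R^d$ of measure $\omega$. Clearly $0<A\le m$. We claim that
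\begin{equation}\label{claim}
A^r\le C_{d,b}\,\omega^{-1}m^{r-D}.
\end{equation}

Take $\zeta,g,\Omega$ as in the supremum. For $h\in H$, let
\[
\zeta_h(t)=\frac1d\sum_{j=1}^d\zeta(t+h_j),\qquad g_h(t)=\prod_{j=1}^dg(t+h_j).
\]
The curve $\zeta_h$ is standard on $U\cap(U-h_d)$, and $|g_h|\le|g|$. Hence $\zeta_h$ and $g_h$ are also allowed in the supremum. (If $h_d\ge|U|$, then $g_h=0$ almost everywhere and we set $\E_{\zeta_h}g_h=0$.) Expanding the $d$th power, ordering the variables, and writing $t_j=t+h_j$, we get
\[
\big(\E_\zeta g(x/d)\big)^d=d!\int_{t_1<\dots<t_d}e^{ix\cdot\Phi(t_1,\dots,t_d)/d}\prod_{j=1}^d g(t_j)\dd t_1\cdots\mathrm{d}t_d
=d!\int_H\E_{\zeta_h}g_h(x)\dd h .
\]
Given $\sigma>0$, split the right side as $F_1+F_2$, where $F_1$ is the contribution of $\{W\le\sigma\}$ and $F_2$ that of $\{W>\sigma\}$. We average both parts over $\Omega^*=\{x:x/d\in\Omega\}$.

The set $\Omega^*$ is a disjoint union of $d^d$ sets of measure $\omega$, so the average of $|\E_{\zeta_h}g_h|$ over it is at most $A$. By Lemma~\ref{sublevel},
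\begin{equation}\label{near}
\frac1{|\Omega^*|}\int_{\Omega^*}|F_1|\le d!\,c_d\,\sigma A.
\end{equation}

For $F_2$, substitute $y=\Phi(t_1,\dots,t_d)$, apply Plancherel's theorem, and undo the substitution. By Lemma~\ref{geometric}, this gives
\[
\|F_2\|_2^2\le C_d\int_{W>\sigma}G(h)\,W(h)^{-d/2}\dd h,\qquad G(h)=\int|g_h(t)|^2\dd t .
\]
Since $G\le m$ and $\int_HG\le m^d$, we have $\|G\|_{1/b}\le m^{1-b}m^{db}=m^{r-D}$. Lemma~\ref{sublevel} says that $W$ pushes $\mathrm{d}h$ forward to $c_d$ times Lebesgue measure on $(0,\infty)$. As $\frac{d}{2(1-b)}>1$, H\"older's inequality yields
\begin{equation}\label{far}
\|F_2\|_2^2\le C_d\,m^{r-D}\Big(c_d\int_\sigma^\infty s^{-\frac{d}{2(1-b)}}\dd s\Big)^{1-b}
=C_{d,b}\,m^{r-D}\sigma^{1-b-\frac d2}.
\end{equation}

By Jensen's inequality and Cauchy--Schwarz,
\[
\Big(\frac1\omega\int_\Omega|\E_\zeta g|\Big)^d\le\frac1{|\Omega^*|}\int_{\Omega^*}|F_1|+|\Omega^*|^{-1/2}\|F_2\|_2 .
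\]
Inserting \eqref{near} and \eqref{far} and taking the supremum, we find that for every $\sigma>0$,
\begin{equation}\label{bootstrap}
A^d\le d!\,c_d\,\sigma A+C_{d,b}\big(\omega^{-1}m^{r-D}\sigma^{1-b-\frac d2}\big)^{1/2}.
\end{equation}
Take $\sigma=A^{d-1}/(2\,d!\,c_d)$. The first term on the right is then $A^d/2$. Subtracting it and squaring proves \eqref{claim}, because
\[
2d+(d-1)\Big(\frac d2-1+b\Big)=D+1+(d-1)b=r.
\]

Now let $g=\mathbf 1_S$ for a set $S\subseteq U$ of measure $m>0$, and let $\Omega$ be any subset of $\{|\E_\zeta g|>\alpha\}$ of finite positive measure $\omega$. Then $\alpha\le A$, so \eqref{claim} implies
\[
\alpha\,\big|\{|\E_\zeta\mathbf 1_S|>\alpha\}\big|^{1/r}\le C_{d,b}|S|^{1-D/r}\qquad\text{for all }\alpha>0.
\]
This is a restricted weak type estimate at the point $(1-\frac Dr,\frac1r)$ of the Riesz diagram. The bound $\|\E_\zeta g\|_\infty\le\|g\|_1$ gives another at $(1,0)$.

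We apply the Marcinkiewicz theorem in the following form (\cite[Chapter~V, \S3]{SteinWeiss} or \cite[Theorem~1.4.19]{Grafakos}). If a linear operator is of restricted weak type at two points that differ in both coordinates, then it maps $L^{\mu}$ to $L^{\nu}$ whenever $(\frac1\mu,\frac1\nu)$ lies on the open segment between them and $\mu\le\nu$. Its norm is bounded in terms of the exponents and the two given constants. The point $(\frac1{q'},\frac1{p'})=(1-\frac D{p'},\frac1{p'})$ lies on our open segment because $r<p'<\infty$, and $q'<p'$ because $p'>D+1$. The proposition follows.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{main}]
The case $p=1$ follows from $|\hat f|\le\|f\|_1$, so assume \eqref{range} and put $q_0=p'/D$. Let $J,a,\ell,T,\zeta$ be as in Theorem~\ref{decomposition}. The function $\xi\mapsto\hat f(T\xi)$ is the Fourier transform of a function with $L^p$ norm $|\det T|^{-1/p'}\|f\|_p$, and $|\det T|=\ell^D\tau(a)\ge\ell^D\lambda$. By Proposition~\ref{drury},
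\[
\int_J|\hat f(\gamma(t))|^{q_0}\dd t=\ell\int_{(J-a)/\ell}|\hat f(T\zeta(u))|^{q_0}\dd u
\le C\ell\,(\ell^D\lambda)^{-1/D}\|f\|_p^{q_0}=C\lambda^{-1/D}\|f\|_p^{q_0}.
\]
Summing over the intervals $J$ gives
\[
\int_{E_\lambda}|\hat f(\gamma(t))|^{q_0}\dd t\le C\lambda^{-\frac1D-\frac1{N-d}}\|f\|_p^{q_0}.
\]
Since $q\le q_0$, $|E_\lambda|\le|I|$, and $\tau\le2\lambda$ on $E_\lambda$, H\"older's inequality shows that
\[
\int_{E_\lambda}|\hat f(\gamma(t))|^{q}w_\epsilon(t)\dd t\le C\lambda^{\eta}\|f\|_p^q,\qquad
\eta=\frac1D+\epsilon-\Big(1+\frac D{N-d}\Big)\frac q{p'} .
\]
The last condition in \eqref{range} says that $\eta>0$. The sets $E_\lambda$ with $\lambda=2^k\le\max_I\tau$, $k\in\mathbb Z$, cover $\{w_\epsilon\ne0\}$, so summing a geometric series finishes the proof.
\end{proof}

\section{The Decomposition}\label{sec:decomposition}

We first show that an upper bound on the torsion of a normalized polynomial curve bounds its coefficients. This is a version of \cite[Lemma~2.2]{Stovall}, where it is proved by a blow-up argument. We keep Stovall's way of reading coefficients as determinants, but use compactness directly. Compactness is also used for polynomial curves in~\cite{deDios}.

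\begin{lemma}\label{polynomial}
Let $U$ be a compact interval of length $1$ containing $0$, and let $n\ge d$. If $Q\colon\R\to\R^d$ is a polynomial of degree at most $n$ with $Q^{(j)}(0)=e_j$ for $1\le j\le d$, then
\[
|Q^{(j)}(0)|\le C_{d,n}\max_U|L_Q|\qquad\text{for }1\le j\le n.
\]
\end{lemma}

\begin{proof}
For a $d\times n$ matrix $Y=[y_1,\dots,y_n]$ with orthonormal rows, let $R_Y(u)=\sum_{j=1}^n y_ju^j/j!$. The components of $R_Y'$ are linearly independent polynomials, so their Wronskian $L_{R_Y}$ is not the zero polynomial. (Row operations make them monic of degrees $n_1<\dots<n_d$, and then the Wronskian has leading coefficient $v(n_1,\dots,n_d)\neq0$.) Thus $\max_U|L_{R_Y}|$ is a positive continuous function on the compact set of pairs $(Y,U)$. It is therefore at least $C_{d,n}^{-1}$.

By Gram--Schmidt, $[Q'(0),\dots,Q^{(n)}(0)]=BY$ for some such $Y$ and some $d\times d$ matrix $B$. Then $L_Q=(\det B)L_{R_Y}$, so
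\[
|\det B|\le C_{d,n}\max_U|L_Q|.
\]
Finally, $Q_i^{(j)}(0)$ is the determinant of the identity matrix $[Q'(0),\dots,Q^{(d)}(0)]$ with its $i$th column replaced by $Q^{(j)}(0)$. This equals $\det B$ times the determinant of $d$ columns of $Y$, and the entries of $Y$ lie in $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomposition}]
Let $n=\lfloor N\rfloor$, and let $P_a$ be the Taylor polynomial of $\gamma$ of order $n$ at $a$. For $a,t\in I$, Taylor's theorem gives
\begin{equation}\label{taylor}
|\gamma^{(j)}(t)-P_a^{(j)}(t)|\le C|t-a|^{N-j},\qquad1\le j\le d.
\end{equation}
Since $I$ and these derivatives are bounded, there is a constant $C_0$ such that
\begin{equation}\label{taylortorsion}
|L_\gamma(t)-L_{P_a}(t)|\le C_0|t-a|^{N-d}.
\end{equation}

\emph{Step 1: short intervals with small torsion.}
Since $\lambda\le\max_I\tau\le C$, we can divide $I$ into at most $C\lambda^{-1/(N-d)}$ closed intervals of length at most $\lambda^{1/(N-d)}$. Let $I'$ be one of them, fix $a_0\in I'$, and consider the relatively open set
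\[
\{t\in I':|L_{P_{a_0}}(t)|<(C_0+3)\lambda\}.
\]
By \eqref{taylortorsion}, it contains $E_\lambda\cap I'$, and $\tau\le(2C_0+3)\lambda$ on it. It has at most $2dn+1$ components, since $L_{P_{a_0}}$ is a polynomial of degree at most $dn$. Taking the closures of the components for all $I'$, we cover $E_\lambda$ by at most $C\lambda^{-1/(N-d)}$ compact intervals $K\subseteq I$ such that
\begin{equation}\label{K}
0<|K|^{N-d}\le\lambda\qquad\text{and}\qquad\max_K\tau\le C\lambda.
\end{equation}

\emph{Step 2: rescaling.}
Fix such a $K$, put $\ell=|K|$, and take any $a\in K\cap E_\lambda$. Define $T$ and $\zeta$ by \eqref{rescale}, and let
\[
Q(u)=T^{-1}P_a(a+\ell u),\qquad U=(K-a)/\ell\subset[-1,1].
\]
Then $Q^{(j)}(0)=e_j$ for $1\le j\le d$. For $u\in U$, \eqref{taylortorsion} and \eqref{K} give
\[
|L_Q(u)|=\frac{|L_{P_a}(a+\ell u)|}{\tau(a)}\le\frac{C\lambda+C_0\ell^{N-d}}{\lambda}\le C.
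\]
By Lemma~\ref{polynomial}, the coefficients of $Q'$ are bounded. Hence $|Q^{(j)}(u)-e_j|\le C|u|$ for $u\in U$ and $1\le j\le d$.

To estimate $\zeta-Q$, write $T=[\gamma'(a),\dots,\gamma^{(d)}(a)]\operatorname{diag}(\ell,\dots,\ell^d)$. Cramer's rule and the bounds $\ell\le|I|$ and $\tau(a)>\lambda\ge\ell^{N-d}$ show that
\[
\|T^{-1}\|\le C\ell^{-d}\tau(a)^{-1}\le C\ell^{-N}.
\]
So \eqref{taylor} gives $|\zeta^{(j)}(u)-Q^{(j)}(u)|\le C\ell^{-N}\ell^j|\ell u|^{N-j}=C|u|^{N-j}$. Altogether,
\begin{equation}\label{close}
|\zeta^{(j)}(u)-e_j|\le C\big(|u|+|u|^{N-d}\big),\qquad u\in U,\ 1\le j\le d,
\end{equation}
with $C$ independent of $\lambda$, $K$, and $a$.

Choose an integer $M$ so large that the right side of \eqref{close} is at most $\frac1{2d}$ when $|u|\le1/M$. Cut each $K$ into $M$ closed intervals $J$ of equal length, discard those that miss $E_\lambda$, and pick $a\in J\cap E_\lambda$ in each of the others. Then $(J-a)/\ell\subseteq U\cap[-1/M,1/M]$, so the corresponding curve $\zeta$ is standard on $(J-a)/\ell$.
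\end{proof}

\section{The Geometric Inequality}\label{sec:geometric}

It remains to prove Lemmas~\ref{geometric} and~\ref{sublevel}. For standard curves, the Jacobian bound is a consequence of the classical calculus of divided differences. Injectivity then follows from Steinig's argument with sign changes~\cite{Steinig}, which is also used in~\cite{DW,Jesurum}.

\begin{proof}[Proof of Lemma~\ref{geometric}]
Let $\pi_k\colon\R^d\to\R^k$ be the projection onto the first $k$ coordinates. We show that for $1\le k\le d$ and distinct $t_1,\dots,t_k\in U$, in any order,
\begin{equation}\label{jacobian}
\frac{\det[\pi_k\zeta'(t_1),\dots,\pi_k\zeta'(t_k)]}{v(t_1,\dots,t_k)}\ge\prod_{j=1}^k\frac1{2\,(j-1)!}.
\end{equation}
The case $k=d$ is the Jacobian bound. Newton's interpolation formula,
\[
\zeta'(t_l)=\sum_{j=1}^l\zeta'[t_1,\dots,t_j]\prod_{i<j}(t_l-t_i),
\]
expresses the values of $\zeta'$ in terms of its divided differences by a triangular matrix with determinant $v(t_1,\dots,t_k)$. So the left side of \eqref{jacobian} equals $\det(\zeta_i'[t_1,\dots,t_j])_{i,j\le k}$. By the mean value theorem for divided differences,
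\[
(j-1)!\,\zeta_i'[t_1,\dots,t_j]=\zeta_i^{(j)}(t_{ij})\qquad\text{for some }t_{ij}\in U.
\]
By \eqref{standard}, the real matrix $(\zeta_i^{(j)}(t_{ij}))_{i,j\le k}$ is within $\frac12$ of the identity in operator norm. Its eigenvalues lie within $\frac12$ of $1$, so its determinant is at least $2^{-k}$. This proves \eqref{jacobian}.

Now let $s\ne t$ be strictly increasing $d$-tuples in $U$. Then
\[
\Phi(t)-\Phi(s)=\int_U\phi(u)\zeta'(u)\dd u,\qquad \phi(u)=\#\{j:s_j\le u\}-\#\{j:t_j\le u\}.
\]
The step function $\phi$ is integer-valued, vanishes outside $U$, and is nonzero on some interval. Its total variation on $\R$ is at most $2d$. Suppose that it changes sign exactly $k-1$ times, zero values being ignored. Then its total variation is at least $2k$, so $k\le d$. Choose $z_1<\dots<z_{k-1}$ in $U$ such that $\phi(u)\prod_i(u-z_i)$ does not change sign, and put
\[
\psi(u)=\det[\pi_k\zeta'(z_1),\dots,\pi_k\zeta'(z_{k-1}),\pi_k\zeta'(u)].
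\]
By \eqref{jacobian}, $\psi(u)/\prod_i(u-z_i)>0$ away from the points $z_i$, so $\int_U\phi\psi\ne0$. But $\psi=\xi\cdot\zeta'$ for a fixed vector $\xi\in\R^d$. Hence $\xi\cdot(\Phi(t)-\Phi(s))\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sublevel}]
The function $W$ is continuous and homogeneous of degree $d-1=\dim H$, so we need only show that $\{W\le1\}$ has finite measure. Use the gaps $u_k=h_{k+1}-h_k$, $1\le k\le d-1$, as coordinates, and consider the region where $u_l$ is the largest gap. Write $u_k=\rho z_k$, with $z_l=1$ and $0<z_k\le1$. For all $i<j$,
\[
h_j-h_i\ge\rho\sqrt{z_iz_{j-1}}.
\]
In the product of these bounds, $z_k$ has exponent $\frac{d-k}2+\frac k2=\frac d2$. For the pairs with $i\le l<j$, use instead the better bound $h_j-h_i\ge\rho$. This lowers the exponent of each $z_k$, $k\ne l$, by at least $\frac12$: consider the pair $(k,d)$ if $k<l$, and the pair $(1,k+1)$ if $k>l$. Raising the product to the power $2/d$, we obtain
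\[
W(h)\ge\rho^{d-1}\prod_{k\ne l}z_k^{1-\frac1d}.
\]
Since $\mathrm{d}h=\rho^{d-2}\dd\rho\prod_{k\ne l}\mathrm{d}z_k$, integration in $\rho$ shows that the part of $\{W\le1\}$ in this region has measure at most
\[
\frac1{d-1}\prod_{k\ne l}\int_0^1z_k^{\frac1d-1}\dd z_k=\frac{d^{d-2}}{d-1}.
\]
Summing over the $d-1$ values of $l$ gives $c_d\le d^{d-2}$.
\end{proof}

\end{document}
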